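\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{open}[thm]{Open Question}
\newtheorem{sublemma}{}[thm]

\newcommand{\del}{\backslash}
\newcommand{\btu}{\bigtriangleup}

\title{The ranks and layers of almost all matroids and delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Mayhew, Newman, Welsh, and Whittle conjectured that almost every
  matroid on $n$ elements has rank $\lfloor n/2\rfloor$ or
  $\lceil n/2\rceil$. The rank was known to lie within $O(\sqrt n)$ of
  $n/2$. We prove the conjectured statement along a set of values of
  $n$ that has lower logarithmic density at least $1/2$, with a doubly
  exponentially small proportion of exceptions. Averaged over all $n$,
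  fewer than one further rank is needed on each side. The same method
  shows that, for most $n$, almost every Higgs lift delta-matroid has
  few layers. We also settle, in the negative, both asymptotic
  problems posed by Bonin, Chun, and Noble: almost no matroid stack
  delta-matroid is sparse paving, and the proportion of even
  delta-matroids that have a sparse paving twist is doubly
  exponentially small.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{delta-matroid}, in the sense of Bouchet~\cite{Bouchet}, is a
pair $D=(E,\mathcal F)$ in which $E$ is a finite set and $\mathcal F$
is a non-empty family of subsets of $E$, called \emph{feasible sets},
with the following property.
\begin{quote}
  (SE) \ If $X,Y\in\mathcal F$ and $u\in X\btu Y$, then
  $X\btu\{u,v\}\in\mathcal F$ for some $v\in X\btu Y$, where $v=u$ is
  allowed.
\end{quote}
The \emph{$j$-th layer} of $D$ consists of its feasible sets of size
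$j$. The delta-matroids with one non-empty layer are the matroids,
given by their bases. If the sizes of the feasible sets all have the
same parity, then $D$ is \emph{even}. This paper concerns the layers
of a typical matroid or delta-matroid on $[n]=\{1,2,\ldots,n\}$.

For a matroid, the first question is which layer is the non-empty one.
The expected answer is Conjecture~1.10 of Mayhew, Newman, Welsh, and
Whittle~\cite{MNWW}.

\begin{conj}\label{conj:rank}
  The proportion of matroids on $[n]$ that have rank
  $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ tends to $1$.
\end{conj}

Lowrance, Oxley, Semple, and Welsh~\cite{LOSW} showed that almost
every matroid has rank $(1/2+o(1))n$. Pendavingh and van der
Pol~\cite{PvdP} narrowed this to $n/2+O(\sqrt n)$, which is the
strongest earlier result that we know of. The conjecture is still used
as an unproved hypothesis; see, for example,~\cite{DFK}. The
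difficulty is one of precision. The logarithm of the number of
matroids of a given rank near $n/2$ is known only up to a constant
factor, whereas the central binomial coefficients that should decide
between neighboring ranks differ by a factor of $1+O(1/n)$.

In Section~\ref{sec:rank}, we prove that the limit in
Conjecture~\ref{conj:rank} is $1$ along a set of values of $n$ of
lower logarithmic density at least $1/2$. More precisely, let $w_n$ be
the least non-negative integer $w$ for which the proportion of
matroids $M$ on $[n]$ that violate
\[
  \lfloor n/2\rfloor-w\leq r(M)\leq\lceil n/2\rceil+w
\]
is at most $\eta_n=2^{-2^n/n^4}$. Our main result,
Theorem~\ref{thm:rank}, states that
\[
  \sum_{a<n\leq b}\frac{w_n}{n}\leq\frac12\ln\frac{2b}{a}+o(1)
\]
as $a\to\infty$, uniformly in $b>a$. In particular, the mean of $w_n$
is eventually less than $0.85$. Also, outside a set of values of $n$
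of density zero, the error term $O(\sqrt n)$ can be replaced by any
function that tends to infinity. We do not prove the conjecture for
every $n$.

The proof avoids estimating the number of matroids more accurately.
It starts from the entropy inequality of Bansal, Pendavingh, and van
der Pol~\cite{BPVentropy}, which shows that if a rank away from the
center is common, then the number of matroids grows unusually slowly
in the step from $n-1$ to $n$. These shortfalls telescope, so the
unknown constant factor is paid only once, however many steps we take.
In Section~\ref{sec:higgs}, we apply this idea to the Higgs lift
delta-matroids of Bonin, Chun, and Noble~\cite{BCN}.

The remaining sections treat the two asymptotic problems
in~\cite{BCN}. A delta-matroid is a \emph{matroid stack delta-matroid}
if each non-empty layer is the set of bases of a matroid, and it is
\emph{sparse paving} if, in addition, all of those matroids are sparse
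paving. Open Question~6.9 of~\cite{BCN} asks whether almost all even
delta-matroids are sparse paving. In Section~\ref{sec:even}, we show
that the proportion is at most $2^{-2^{n/2-o(n)}}$, even if twisting
is allowed. Conjecture~6.8 of~\cite{BCN} asserts that almost all
matroid stack delta-matroids are sparse paving. In
Section~\ref{sec:stack}, we show that this proportion also tends to
zero.

Our matroid terminology is that of~\cite{Oxley}. We count labeled
objects, and $\log$ has base two.

\section{Background}

The \emph{lower density} and the \emph{lower logarithmic density} of a
set $G$ of positive integers are, respectively,
\[
  \liminf_{b\to\infty}\frac{|G\cap[b]|}{b}
  \qquad\text{and}\qquad
  \liminf_{b\to\infty}\frac{1}{\ln b}\sum_{n\in G\cap[b]}\frac1n .
\]
The upper densities are defined with $\limsup$.

\subsection{Counting matroids}
Let $m_n$ be the number of matroids on $[n]$, let $m(n,r)$ be the
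number of these that have rank $r$, and set $\ell_n=\log m_n$. Duality
gives $m(n,r)=m(n,n-r)$. The lower bound below comes from
Knuth~\cite{Knuth} and Graham and Sloane~\cite{GS}. The upper bound is
the main theorem of~\cite{BPV}.

\begin{thm}\label{thm:known}
  We have
  \[
    \frac1n\binom{n}{\lfloor n/2\rfloor}\leq \ell_n\leq
    \frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}.
  \]
\end{thm}

Define $c_n$ by $\ell_n=c_n\sqrt{2/\pi}\,2^nn^{-3/2}$. By Stirling's
formula,
\begin{equation}\label{eq:c}
  1-o(1)\leq c_n\leq 2+o(1).
\end{equation}
We measure how far $\ell_n$ falls short of $2\ell_{n-1}$ by
$\lambda_n=\ln(2\ell_{n-1}/\ell_n)$. For $1\leq a\leq b$,
\begin{equation}\label{eq:telescope}
  \sum_{a<n\leq b}\lambda_n=\frac32\ln\frac ba+\ln\frac{c_a}{c_b}.
\end{equation}

The vertices of the \emph{Johnson graph} $J(n,r)$ are the $r$-subsets
of $[n]$, and two of them are \emph{adjacent} if they share $r-1$
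elements. For $0<r<n$, a family of $r$-sets is the set of non-bases of
a sparse paving matroid of rank $r$ exactly when it is a stable set of
$J(n,r)$; see~\cite{BPV}. We write $s(n,r)$ for the number of sparse
paving matroids of rank $r$ on $[n]$, so $s(n,0)=s(n,n)=1$.

\subsection{Traces}
Let $\mathcal A$ be a non-empty family of subsets of a finite set $V$.
Its \emph{trace} on $U\subseteq V$ is
$\mathcal A|U=\{A\cap U:A\in\mathcal A\}$. Shearer's
inequality~\cite{CGFS} says that if each element of $V$ is in at least
$q$ of the sets $U_1,U_2,\ldots,U_p$, then
$|\mathcal A|^q\leq\prod_i\bigl|\mathcal A|U_i\bigr|$. We use it in
the following standard form.

\begin{lemma}\label{lem:trace}
  Assume that $\mathcal A$ is invariant under a transitive group of
  permutations of $V$, and let $U\subseteq V$.
  \begin{enumerate}
  \item We have $\bigl|\mathcal A|U\bigr|\geq|\mathcal A|^{|U|/|V|}$.
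  \item If $\mathcal A$ is closed under taking subsets, then the
    proportion of its members that are disjoint from $U$ is at least
    $|\mathcal A|^{-|U|/|V|}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let the group have order $p$. The $p$ images of $U$ cover each
  element $p|U|/|V|$ times, and the traces on them have equal sizes.
  This gives (1). In (2), the members of $\mathcal A$ that are
  disjoint from $U$ form the trace on $V-U$, to which we apply (1).
\end{proof}

\subsection{Infeasible sets}
Two subsets of $E$ are \emph{neighbors} if their symmetric difference
is a single element. Thus, neighbors have different sizes, while
adjacent sets have the same size. Given a family $\mathcal F$ of
subsets of $E$, let
\[
  U(W)=\{e\in E:W\btu\{e\}\notin\mathcal F\}
\]
for $W\subseteq E$. It is convenient to restate (SE) in these terms.

\begin{lemma}\label{lem:criterion}
  A non-empty family $\mathcal F$ satisfies \emph{(SE)} if and only
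  if, for every $W\notin\mathcal F$ with $U(W)\neq E$, none of the
  sets $W\btu Z$ with $Z\subseteq U(W)$ is in $\mathcal F$.
\end{lemma}

\begin{proof}
  If (SE) fails for $(X,Y,u)$, set $W=X\btu\{u\}$ and $Z=W\btu Y$.
  Then $W\notin\mathcal F$, $u\notin U(W)$, and $Z\subseteq U(W)$,
  while $W\btu Z\in\mathcal F$. Conversely, given such $W$, $u$, and
  $Z$, property (SE) fails for $(W\btu\{u\},W\btu Z,u)$.
\end{proof}

The first part of the next corollary is due to Funk, Mayhew, and
Noble~\cite{FMN}. The second part extends their construction of even
delta-matroids from sparse paving matroids.

\begin{cor}\label{cor:constructions}
  Let $|E|\geq3$ and let $I$ be a family of subsets of $E$.
  \begin{enumerate}
  \item If each member of $I$ has at most one neighbor in $I$, then
    the sets not in $I$ are the feasible sets of a delta-matroid.
  \item If the sizes of the members of $I$ have a fixed parity, and
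    each set of the other parity has at most two neighbors in $I$,
    then the sets of the fixed parity that are not in $I$ are the
    feasible sets of an even delta-matroid.
  \end{enumerate}
\end{cor}

\begin{proof}
  Both families are non-empty. Let $W$ be infeasible with
  $U(W)\neq E$, and let $Z\subseteq U(W)$. If $|Z|\leq1$, then
  $W\btu Z$ is infeasible by definition, and in (1) there is no other
  case. In (2), the set $W$ has a feasible neighbor, so it has the
  other parity and $|U(W)|\leq2$. If $|Z|=2$, then $W\btu Z$ is
  infeasible by parity. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

The \emph{twists} of $D=(E,\mathcal F)$ are the delta-matroids
$D*A=(E,\{F\btu A:F\in\mathcal F\})$ for $A\subseteq E$. They are even
whenever $D$ is.

\section{The ranks of matroids}\label{sec:rank}

We begin with two instances of the entropy inequality
of~\cite{BPVentropy}, and we include the short proof.

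\begin{lemma}\label{lem:step}
  Let $n\geq4$ and $0\leq r\leq n$, and set $t=|r-n/2|$. Then
  \begin{align}
    \Bigl(1+\frac{2t}{n}\Bigr)\log m(n,r)&\leq2\ell_{n-1},
    \label{eq:one}\\
    \Bigl(1+\frac{2t}{n}\Bigr)\Bigl(1+\frac{2t-1}{n-1}\Bigr)
    \log m(n,r)&\leq4\ell_{n-2}.\label{eq:two}
  \end{align}
\end{lemma}

\begin{proof}
  By duality, we may assume that $r=n/2-t$. Let $V$ be the set of
  $r$-subsets of $[n]$, and let $\mathcal A$ consist of the sets of
  bases of the rank-$r$ matroids on $[n]$. For $j\in\{1,2\}$, let $U$
  be the set of $r$-subsets of $[n-j]$. A member of $\mathcal A|U$ is
  either empty or the set of bases of a rank-$r$ matroid on $[n-j]$.
  Hence $\bigl|\mathcal A|U\bigr|\leq m(n-j,r)+1\leq m_{n-j}$, and
  Lemma~\ref{lem:trace}(1) gives
  $(|U|/|V|)\log m(n,r)\leq\ell_{n-j}$. The ratio $|U|/|V|$ is
  $(n-r)/n$ when $j=1$, and it is $(n-r)(n-r-1)/(n(n-1))$ when $j=2$.
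\end{proof}

In the next theorem and its proof, $o(1)$ denotes a quantity that
tends to zero as $a\to\infty$, uniformly over all $b>a$.

\begin{thm}\label{thm:rank}
  For integers $b>a$,
  \begin{equation}\label{eq:main}
    \sum_{a<n\leq b}\frac{w_n}{n}
    \leq\frac12\ln\frac{b\,c_a}{a\,c_b}+o(1)
    \leq\frac12\ln\frac{2b}{a}+o(1)
  \end{equation}
  and
  \begin{equation}\label{eq:odd}
    \sum_{\substack{a<n\leq b\\ n\text{ odd}}}\frac{w_n}{n}
    \leq\frac14\ln\frac{2b}{a}+o(1).
  \end{equation}
\end{thm}

\begin{proof}
  Throughout, $n$ is large. Call a rank $r$ \emph{common} for $n$ if
  \[
    \log m(n,r)\geq(1-n^{-2})\ell_n .
  \]
  By (\ref{eq:c}), the quantity $\ell_n/n^2$ has order $2^n/n^{7/2}$.
  Therefore the proportion of matroids on $[n]$ whose rank is not
  common is at most
  \[
    (n+1)2^{-\ell_n/n^2}\leq\eta_n .
  \]
  In particular, some rank is common. Let $t_n$ be the largest value
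  of $|r-n/2|$ over the common ranks, and set $x_n=2t_n/n$, so
  $0\leq x_n\leq1$. The definition of $w_n$ gives
  \begin{equation}\label{eq:tw}
    t_n\geq w_n \ \text{ for even } n,\qquad
    t_n\geq w_n+\tfrac12 \ \text{ for odd } n.
  \end{equation}
  Apply (\ref{eq:one}) to a common rank that attains $t_n$. Since
  $-\ln(1-n^{-2})\leq2n^{-2}$, we get
  \begin{equation}\label{eq:loss}
    \ln(1+x_n)\leq\lambda_n+2n^{-2}.
  \end{equation}

  So that we can replace $\ln(1+x_n)$ by $x_n$, we show that
  \begin{sublemma}\label{sub:squares}
    $\sum_{n>a}x_n^2=O(a^{-1/3})$.
  \end{sublemma}
  With $t=|r-n/2|$, Hoeffding's inequality gives
  $\log m(n,r)\leq\binom nr\leq2^n\exp(-2t^2/n)$. Hence
  $t_n\leq n^{2/3}$, that is, $x_n\leq2n^{-1/3}$. Since
  $x\leq2\ln(1+x)$ on $[0,1]$, it follows from (\ref{eq:c}),
  (\ref{eq:telescope}), and (\ref{eq:loss}) that
  $\sum_{a<n\leq2a}x_n=O(1)$. Therefore
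  $\sum_{a<n\leq2a}x_n^2=O(a^{-1/3})$. Adding these bounds for
  $a,2a,4a,\ldots$ proves~\ref{sub:squares}.

  Now sum (\ref{eq:loss}) over $a<n\leq b$, and use
  $\ln(1+x)\geq x-x^2/2$. By (\ref{eq:telescope})
  and~\ref{sub:squares},
  \[
    \sum_{a<n\leq b}x_n\leq
    \frac32\ln\frac ba+\ln\frac{c_a}{c_b}+o(1).
  \]
  On the other hand, (\ref{eq:tw}) gives
  \[
    \sum_{a<n\leq b}x_n\geq
    2\sum_{a<n\leq b}\frac{w_n}{n}
    +\sum_{\substack{a<n\leq b\\ n\text{ odd}}}\frac1n
    =2\sum_{a<n\leq b}\frac{w_n}{n}+\frac12\ln\frac ba+o(1).
  \]
  This proves the first inequality in (\ref{eq:main}), and the second
  follows from (\ref{eq:c}).

  For odd $n$, set $y_n=(2t_n-1)/n$, so $0\leq y_n\leq x_n$. Using
  (\ref{eq:two}) in place of (\ref{eq:one}), we get
  \[
    \ln(1+x_n)+\ln(1+y_n)\leq\lambda_{n-1}+\lambda_n+2n^{-2}.
  \]
  As $n$ runs over the odd integers with $a<n\leq b$, the pairs
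  $\{n-1,n\}$ partition the integers in an interval $(a',b']$ with
  $|a'-a|\leq1$ and $|b'-b|\leq1$. Also,
  $x_n+y_n\geq(4w_n+1)/n$ by (\ref{eq:tw}). Summing as before yields
  \[
    \sum_{\substack{a<n\leq b\\ n\text{ odd}}}\frac{4w_n+1}{n}
    \leq\frac32\ln\frac ba+\ln2+o(1),
  \]
  from which (\ref{eq:odd}) follows.
\end{proof}

Let $G=\{n:w_n=0\}$. For $n\in G$, all but at most a proportion
$\eta_n$ of the matroids on $[n]$ have rank $\lfloor n/2\rfloor$ or
$\lceil n/2\rceil$. Thus, Conjecture~\ref{conj:rank} holds along $G$.

\begin{cor}\label{cor:density}
  The set $G$ and the numbers $w_n$ have the following properties.
  \begin{enumerate}
  \item The set $G$ has lower logarithmic density at least $1/2$. Its
    odd members have lower logarithmic density at least $1/4$, which
    is half that of the odd integers.
  \item The set $G$ has lower density at least $1/4$. For each
    $\varepsilon>0$ and all large $a$, it meets the interval
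    $(a,(2+\varepsilon)a]$.
  \item We have
    $\limsup_{b\to\infty}\frac1b\sum_{n\leq b}w_n\leq(1+\ln2)/2<0.85$.
  \item If $f(n)\to\infty$, then $\{n:w_n>f(n)\}$ has density zero.
  \end{enumerate}
\end{cor}

\begin{proof}
  Since $w_n\geq1$ when $n\notin G$, inequality (\ref{eq:main}) gives
  \begin{equation}\label{eq:good}
    \sum_{n\in G,\ a<n\leq b}\frac1n\geq\frac12\ln\frac{b}{2a}-o(1).
  \end{equation}
  This proves the first assertion in (1) and the second assertion in
  (2). The second assertion in (1) follows from (\ref{eq:odd}) in the
  same way.

  Every sequence $(z_n)$ satisfies
  \[
    \sum_{n\leq b}z_n=\sum_{a=0}^{b-1}\ \sum_{a<n\leq b}\frac{z_n}{n}.
  \]
  Take $z_n$ to be the indicator of $G$ and use (\ref{eq:good}) for
  large $a$ with $a\leq b/2$. This shows that the lower density of $G$
  is at least $\frac12\int_0^{1/2}\ln(1/(2x))\,dx=1/4$. Next take
  $z_n=w_n$. The inner sum is $O(\ln b)$ for each fixed $a$, so
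  (\ref{eq:main}) bounds the upper limit in (3) by
  $\frac12\int_0^1\ln(2/x)\,dx=(1+\ln2)/2$. Part (4) follows from (3)
  by Markov's inequality.
\end{proof}

An isomorphism class contains at most $n!$ matroids on $[n]$, and
$n!\,\eta_n\to0$. Therefore the same ranges of ranks contain almost
all unlabeled matroids.

By Corollary~\ref{cor:density}, if the proportion in
Conjecture~\ref{conj:rank} has a limit, then the conjecture is true.
Theorem~\ref{thm:rank} does not exclude the possibility that $G$ has
only finitely many even members. That case, however, would give an
asymptotic formula for $\log m_n$.

\begin{cor}
  If $G$ contains only finitely many even integers, then there is a
  constant $c$ for which
  $\log m_n=(c+o(1))\frac1n\binom{n}{\lfloor n/2\rfloor}$.
\end{cor}

\begin{proof}
  The sum in (\ref{eq:main}) is then at least $\frac12\ln(b/a)-o(1)$,
  so $\ln c_b\leq\ln c_a+o(1)$ uniformly in $b>a$. Hence
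  $\limsup c_n\leq\liminf c_n$.
\end{proof}

\section{Higgs lift delta-matroids}\label{sec:higgs}

The lowest and highest non-empty layers of a delta-matroid $D$ are the
sets of bases of matroids $D_{\min}$ and $D_{\max}$. The \emph{width}
of $D$ is $r(D_{\max})-r(D_{\min})$. We call $D$ a \emph{Higgs lift
  delta-matroid} if each non-empty layer consists of all sets of that
size that are spanning in $D_{\min}$ and independent in $D_{\max}$.
Whenever $Q$ is a quotient of $L$, there is such a delta-matroid with
$D_{\min}=Q$ and $D_{\max}=L$; see~\cite[Section~3]{BCN}. Every width
from $0$ to $n$ occurs, but for most $n$ only small widths are
typical.

\begin{thm}\label{thm:higgs}
  For a positive integer $u$, let $B_u$ be the set of all $n$ for
  which more than a proportion $\eta_n$ of the Higgs lift
  delta-matroids on $[n]$ have width at least $u$. Then $B_u$ has
  upper logarithmic density at most $3/u$.
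\end{thm}

\begin{proof}
  Let $h_n$ be the number of Higgs lift delta-matroids on $[n]$. For a
  matroid $M$ on $[n+1]$ and $e=n+1$, the matroid $M/e$ is a quotient
  of $M\del e$. These two minors determine $M$ unless they are equal,
  in which case $e$ is a loop or a coloop. Hence $h_n\geq m_{n+1}/2$.

  A Higgs lift delta-matroid is determined by $D_{\min}$, $D_{\max}$,
  and the set of sizes of its feasible sets. So, for $n\in B_u$, there
  are ranks $r$ and $r'$ with $r'-r\geq u$ and
  \[
    2^{n+1}m(n,r)m(n,r')\geq\frac{\eta_n\,m_{n+1}}{2(n+1)^2}.
  \]
  Set $x=|2r-n|/n$ and $y=|2r'-n|/n$, so $x+y\geq2u/n$. For large
  $n\in B_u$, taking logarithms and applying (\ref{eq:one}) gives
  \[
    (1-n^{-2})\ell_{n+1}
    \leq2\ell_{n-1}\Bigl(\frac1{1+x}+\frac1{1+y}\Bigr)
    \leq4\ell_{n-1}\Bigl(1-\frac{u}{n+2u}\Bigr),
  \]
  where the last step uses
  $\frac{x}{1+x}+\frac{y}{1+y}\geq\frac{x+y}{1+x+y}$. Thus,
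  $\lambda_n+\lambda_{n+1}\geq u/n-O(n^{-2})$ for $n\in B_u$. For all
  large $n$, we have $\lambda_n+\lambda_{n+1}\geq-4n^{-2}$ by
  (\ref{eq:loss}). Summing over $n\leq b$ and using
  (\ref{eq:telescope}), we get
  \[
    u\sum_{n\in B_u\cap[b]}\frac1n\leq3\ln b+O(1).\qedhere
  \]
\end{proof}

For instance, along a set of values of $n$ of lower logarithmic
density at least $1/4$, almost every Higgs lift delta-matroid has
width at most three.

\section{Even delta-matroids}\label{sec:even}

The lower bound on the number of even delta-matroids in~\cite{FMN}
counts sparse paving delta-matroids, and this prompted the question
in~\cite{BCN} of whether these predominate. The class of sparse paving
delta-matroids is not closed under twists, so it is fairer to include
all of their twists as well. Even then the answer is no, and here no
averaging over $n$ is needed.

\begin{thm}\label{thm:even}
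  Fix $\varepsilon$ with $0<\varepsilon<1/2$. For all large $n$, the
  proportion of even delta-matroids on $[n]$ that have a sparse paving
  twist is at most $2^{-2^{(1/2-\varepsilon)n}}$.
\end{thm}

The idea is that a middle layer may have two adjacent infeasible sets,
provided that the nearest layers above and below it have no infeasible
sets close by. Lemma~\ref{lem:trace} shows that there is room for
exponentially many such pairs.

\begin{proof}
  Choose the parity for which the product of the numbers $s(n,j)$,
  over the $j$ of that parity with $0\leq j\leq n$, is larger, and let
  $P$ be that product. An even sparse paving delta-matroid is given by
  a parity and, for each $j$ of that parity, either an empty layer or
  a sparse paving matroid of rank $j$. So there are at most $2^{n+2}P$
  of them, and they have at most $2^{2n+2}P$ twists in all. Set
  $k=\lceil2^{(1/2-\varepsilon)n}\rceil$. We will construct at least
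  $4^kP/2$ even delta-matroids. This suffices, since
  $2^{2n+3}4^{-k}\leq2^{-k}$ for large $n$.

  For each $j$ of the chosen parity, let $I_j$ be the set of non-bases
  of a uniformly random sparse paving matroid of rank $j$ on $[n]$,
  with these choices made independently. There are $P$ equally likely
  outcomes. Fix an $r$ of this parity with $|r-n/2|\leq1$, and set
  $N=\binom nr$. Let $\Gamma$ consist of the $r$-sets that are
  adjacent to at least one member of $I_r$. Since $I_r$ is stable, it
  is disjoint from $\Gamma$. We first show that
  \begin{sublemma}\label{sub:stable}
    with probability at least $1/2$, the set $\Gamma$ contains at
    least $(N/(4k))^k$ stable sets of $J(n,r)$ of size $k$.
  \end{sublemma}
  Let $X$ be an $r$-set. The graph $J(n,r)$ is vertex-transitive and
  has a clique of size $r+1$, so $\Pr(X\in I_r)\leq1/(r+1)$. Adding or
  removing $X$ pairs off the stable sets that have no member adjacent
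  to $X$. Hence $\Pr(X\notin\Gamma)=2\Pr(X\in I_r)\leq2/(r+1)$. By
  Markov's inequality, $|\Gamma|\geq N/2$ with probability at least
  $1/2$. When this happens, we can choose $k$ distinct, pairwise
  non-adjacent members of $\Gamma$ in turn, with at least
  $N/2-kn^2\geq N/4$ options at each step. Dividing by $k!\leq k^k$
  proves~\ref{sub:stable}.

  Call a family $\mathcal X$ of $r$-sets \emph{clear} if no member of
  $\mathcal X$ contains a member of $I_{r-2}$ or is contained in a
  member of $I_{r+2}$. Next we show that
  \begin{sublemma}\label{sub:clear}
    each family $\mathcal X$ of $k$ sets of size $r$ is clear with
    probability at least $2^{-(1/2+o(1))kn}$, uniformly in
    $\mathcal X$.
  \end{sublemma}
  We need $I_{r-2}$ to avoid at most $k\binom r2$ specified sets, and
  $I_{r+2}$ to avoid at most $k\binom{n-r}2$ specified sets. Each of
  these bounds is $(1/8+o(1))kn^2$. For $j=r\pm2$,
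  Theorem~\ref{thm:known} gives
  \[
    \log s(n,j)\leq\ell_n\leq\frac{2+o(1)}{n}\binom nj .
  \]
  By Lemma~\ref{lem:trace}(2), applied to the stable sets of $J(n,j)$,
  each of the two events has probability at least
  $2^{-(1/4+o(1))kn}$. They are independent, so~\ref{sub:clear} holds.

  Consider the pairs that consist of an outcome $(I_j)$ and a clear
  stable set $\mathcal X\subseteq\Gamma$ of size $k$. The set $\Gamma$
  depends only on $I_r$, and being clear depends only on $I_{r-2}$ and
  $I_{r+2}$. So, by~\ref{sub:stable} and~\ref{sub:clear}, the number
  of such pairs is at least
  \begin{equation}\label{eq:pairs}
    \frac P2\Bigl(\frac{N\,2^{-(1/2+o(1))n}}{4k}\Bigr)^k .
  \end{equation}

  For such a pair, let $I=\mathcal X\cup\bigcup_jI_j$, and let $W$ be
  a set of the other parity. Two neighbors of $W$ of the same size are
  adjacent. Thus, if $W$ has no neighbor in $\mathcal X$, then it has
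  at most one larger and at most one smaller neighbor in $I$. If $W$
  has a neighbor in $\mathcal X$, then it has exactly one there, it
  has at most one in $I_r$, and, as $\mathcal X$ is clear, it has no
  others in $I$. By Corollary~\ref{cor:constructions}(2), the sets of
  the chosen parity that are not in $I$ are the feasible sets of an
  even delta-matroid.

  This delta-matroid determines $I$, and $I$ and $\mathcal X$ together
  determine the pair. In the subgraph of $J(n,r)$ induced by
  $I_r\cup\mathcal X$, no member of $\mathcal X$ is isolated, and
  every edge meets $\mathcal X$. So $\mathcal X$ is a $k$-subset of
  the set of non-isolated vertices, of which there are at most $kn^2$.
  Hence each delta-matroid arises from at most
  $\binom{kn^2}{k}\leq(3n^2)^k$ pairs. Since $N\geq2^n/n$, dividing
  (\ref{eq:pairs}) by $(3n^2)^k$ leaves at least
  \[
    \frac P2\,2^{(\varepsilon-o(1))kn}\geq\frac P2\,4^k
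  \]
  distinct even delta-matroids, as we needed.
\end{proof}

\section{Matroid stack delta-matroids}\label{sec:stack}

The construction in Section~\ref{sec:even} is not available when every
layer must be a matroid. To disprove Conjecture~6.8 of~\cite{BCN}, we
instead modify the layer of rank one.

\begin{thm}\label{thm:stack}
  The proportion of matroid stack delta-matroids on $[n]$ that are
  sparse paving is $O\bigl(n^{3/2}\,2^{-\sqrt n}\bigr)$.
\end{thm}

\begin{proof}
  Let $n$ be large. Let $\mathcal I$ consist of all families $I$ of
  non-empty proper subsets of $[n]$ for which no two members of $I$
  are adjacent and each member of $I$ has at most one neighbor in $I$.
  We first show that
  \begin{sublemma}\label{sub:upper}
    there are $O(|\mathcal I|)$ sparse paving delta-matroids on $[n]$.
  \end{sublemma}
  Let $D$ be such a delta-matroid. Let $K$ be the set of sizes of its
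  empty layers, and let $I$ consist of the infeasible sets whose sizes
  are not in $K$. The pair $(K,I)$ determines $D$. No two members of
  $I$ are adjacent, and neither $\emptyset$ nor $[n]$ is in $I$.
  Suppose that some $W\in I$ has two neighbors in $I$. These are not
  adjacent, so they have the form $W\cup\{a\}$ and $W-\{b\}$. The
  layers of these two sizes are then non-empty, so all other neighbors
  of $W$ are feasible. Thus $U(W)=\{a,b\}$. By
  Lemma~\ref{lem:criterion}, the set $W\btu\{a,b\}$ is in $I$. It is
  adjacent to $W$, which is a contradiction. Hence $I\in\mathcal I$.

  For $K\subseteq\{0,1,\ldots,n\}$, let $g(K)$ be the number of
  families in $\mathcal I$ that have no member with size in $K$. We
  have shown that $\sum_Kg(K)$ is an upper bound on the number of
  sparse paving delta-matroids. Let $j\in K$ with $3\leq j\leq n-3$.
  Given a family counted by $g(K)$ and any $j$-set $W$, remove the
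  neighbors of $W$ from the family and insert $W$. The result is
  counted by $g(K-\{j\})$, and $W$ is its only member of size $j$. We
  removed at most one subset and at most one superset of $W$, so each
  result arises in at most $(j+1)(n-j+1)\leq n^2$ ways. Therefore
  \[
    g(K)\leq n^2\binom nj^{-1}g(K-\{j\}).
  \]
  For the other six values of $j$, we use $g(K)\leq g(K-\{j\})$. Since
  $g(\emptyset)=|\mathcal I|$, we get
  \[
    \sum_Kg(K)\leq2^6\,|\mathcal I|\prod_{j=3}^{n-3}
    \Bigl(1+n^2\binom nj^{-1}\Bigr)=O(|\mathcal I|),
  \]
  which proves~\ref{sub:upper}.

  Let $\mathcal I_0$ consist of the families in $\mathcal I$ that
  contain no singleton. A family in $\mathcal I$ contains at most one
  singleton, so $|\mathcal I|\leq(n+1)|\mathcal I_0|$. The two-element
  members of any $I\in\mathcal I_0$ are pairwise disjoint. Let $V(I)$
  be the set of elements that are in none of them. We show that
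  \begin{sublemma}\label{sub:free}
    at least $|\mathcal I_0|/\sqrt n$ families $I\in\mathcal I_0$ have
    $|V(I)|>\sqrt n-2$.
  \end{sublemma}
  For $v\equiv n\pmod2$, let $a_v$ be the number of
  $I\in\mathcal I_0$ with $|V(I)|=v$. Counting the ways to remove one
  two-element member gives
  \[
    \frac{n-v}{2}\,a_v\leq\binom{v+2}{2}a_{v+2}.
  \]
  If $v+2\leq\sqrt n$, then $(v+2)(v+1)\leq n-v$, and so
  $a_v\leq a_{v+2}$. Let $v_0$ be the largest integer with
  $v_0\leq\sqrt n$ and $v_0\equiv n\pmod2$. Then
  $\sum_{v<v_0}a_v\leq\frac12\sqrt n\,a_{v_0}$, from
  which~\ref{sub:free} follows.

  Now take $I\in\mathcal I_0$ and $L\subseteq V(I)$ with $L\neq[n]$.
  Add the singletons $\{a\}$, for $a\in L$, to $I$. None of them has a
  neighbor in the enlarged family. By
  Corollary~\ref{cor:constructions}(1), the sets outside that family
  are the feasible sets of a delta-matroid. Its layer of size one is
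  the set of bases of the rank-one matroid whose set of loops is $L$,
  and each other layer is the set of bases of a sparse paving matroid.
  So it is a matroid stack delta-matroid, and it determines $I$ and
  $L$. There are at least $2^{|V(I)|-1}$ choices of $L$.
  By~\ref{sub:free}, the number of matroid stack delta-matroids on
  $[n]$ is at least
  \[
    \frac{2^{\sqrt n-3}}{(n+1)\sqrt n}\,|\mathcal I| .
  \]
  Comparing this with~\ref{sub:upper} completes the proof.
\end{proof}

Neither Theorem~\ref{thm:even} nor Theorem~\ref{thm:stack} decides the
conjecture in~\cite{MNWW} that almost all matroids are sparse paving.
The proofs do suggest how to amend its two delta-matroid counterparts.
The proof of Theorem~\ref{thm:stack} leaves the middle layers sparse
paving, and, in the delta-matroids built for Theorem~\ref{thm:even},
every set is close to a feasible set. We therefore close with the
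following questions.

\begin{open}
  Is the $\lfloor n/2\rfloor$-th layer of almost every matroid stack
  delta-matroid on $[n]$ the set of bases of a sparse paving matroid?
  Is it true for almost every even delta-matroid on $[n]$ that each
  subset of $[n]$ differs from some feasible set in at most two
  elements?
\end{open}

\end{document}
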